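\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assm}{Assumptions}
\numberwithin{equation}{section}
\DeclareMathOperator{\bm}{bm}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Tripartite Hypergraphs with a Light Vertex Class:\\
Home Bases and Scrambled Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bm(n,n,m)$ be the smallest matching number of a fractionally balanced $3$-partite $3$-graph with classes of sizes $n$, $n$ and $m$. Aharoni, Berger, Briggs, Segal-Halevi and Zerbib showed by topological methods that for $m \geq n$ it lies, up to rounding, between $mn/(m+n)$ and $2mn/(2m+n)$. We prove that $\bm(n,n,m) = \lceil 2mn/(2m+n) \rceil$ whenever $m \geq 16n$, and we improve the lower bound whenever $m > 2n$.

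Our tight examples consist of small intersecting pieces of a kind described by Haxell, Narins and Szab\'o. In our setting such a piece is a path with three edges in a link graph, whose outer edges have the same colour.

The result also settles the scrambled version of Drisko's Theorem for $n \geq 33$. If the edges of $\binom{n}{2}+1$ matchings of size $n$ in a bipartite graph are regrouped into classes of size at most $n$, then there is a rainbow matching of size $n$. This is best possible for even $n$. The previous bound was $n^2 - n/2$.
\end{abstract}

\section{Fractionally Balanced Hypergraphs} \label{sec:intro}

A \emph{$3$-partite $3$-graph} $\cH$ consists of three disjoint \emph{vertex classes} $V_1$, $V_2$, $V_3$ and a multiset of \emph{edges}, each having one vertex in every class. We write $\nu(\cH)$ for the largest number of pairwise disjoint edges. A \emph{weighting} $x$ assigns a nonnegative real number to each edge. For a set $S$ of edges, $x(S)$ is its total weight, and $\abs{x}$ is the weight of all the edges. The \emph{load} $x(v)$ of a vertex $v$ is the weight of the edges containing $v$.

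We call $\cH$ \emph{fractionally balanced} if it has a nonzero weighting whose loads are constant on each class. Let $\bm(n_1,n_2,n_3)$ be the minimum of $\nu(\cH)$ over all such $\cH$ with $\abs{V_i} = n_i$. This function was introduced by Aharoni, Berger, Briggs, Segal-Halevi and Zerbib~\cite{ABBSZ}, who applied it to fair division: if two cakes are to be cut into $n$ pieces each, then at least $\bm(n,n,m)$ out of $m$ players can be given envy-free pairs of pieces.

A theorem of F\"uredi~\cite{furedi} gives $\bm(n,n,n) = \lceil n/2 \rceil$. For $m \geq n$, under suitable divisibility conditions, the bounds of~\cite{ABBSZ} are
\begin{equation} \label{eq:known}
	\frac{mn}{m+n} \leq \bm(n,n,m) \leq \frac{2mn}{2m+n}.
\end{equation}
The lower bound comes from the topological version of Hall's Theorem~\cite{AH, meshulam}. When $m/n$ is large, the two estimates for the number of unmatched vertices in $V_1$ differ by a factor of about $2$.

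\begin{prob} \label{prob:bm}
Close the gap in~\eqref{eq:known}.
\end{prob}

A closely related question concerns rainbow matchings. Drisko's Theorem~\cite{drisko}, in the form proved by Aharoni and Berger~\cite{AB}, says that $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. A \emph{scrambling} of matchings of size $n$ is a partition of their multiset union into classes of size at most $n$. A matching is then \emph{rainbow} if its edges lie in different classes.

\begin{prob} \label{prob:scrambled}
How many matchings of size $n$ in a bipartite graph are needed to ensure that every scrambling has a rainbow matching of size $n$?
\end{prob}

The topological method shows that $n^2 - n/2$ are enough, while the example behind~\eqref{eq:known} suggests the answer $\binom{n}{2}+1$; see~\cite{ABBSZ} and the survey of Aharoni and Briggs~\cite{choice}. We prove the following theorem, which does not require the hypergraph to be balanced.

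\begin{thm} \label{thm:main}
Let $0 < \theta \leq 1/16$. Let $x$ be a weighting of a $3$-partite $3$-graph $\cH$ with loads at most $1$ on $V_1 \cup V_2$ and at most $\theta$ on $V_3$. Then
\[
	\abs{x} \leq \left(1 + \frac{\theta}{2}\right) \nu(\cH).
\]
\end{thm}

The constant is best possible for each such $\theta$. Taking $x$ constant, we get the following analogue of K\"onig's Theorem. If a bipartite multigraph with $e$ edges has maximum degree at most $\Delta$, and each colour is used on at most $c \leq \Delta/16$ edges, then it has a rainbow matching of size at least $e/(\Delta + c/2)$.

The lower bound in~\eqref{eq:known} corresponds to the constant $1+\theta$. We improve on it in a much wider range.

\begin{thm} \label{thm:general}
Let $0 < \theta < 1/2$, and let $x$ and $\cH$ satisfy the load conditions of Theorem~\ref{thm:main}. Then
\[
	\abs{x} \leq \left(1 + \frac{\theta}{2(1-\theta)}\right) \nu(\cH).
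\]
\end{thm}

For the two problems above we obtain the following answers.

\begin{cor} \label{cor:bm}
If $m \geq 16n$, then $\bm(n,n,m) = \left\lceil \frac{2mn}{2m+n} \right\rceil$.
\end{cor}

\begin{cor} \label{cor:scrambled}
Every scrambling of $m$ matchings of size $n$ in a bipartite graph has a rainbow matching of size $n$, provided that
\begin{enumerate}
	\item[(i)] $n \geq 33$ and $m > \binom{n}{2}$, or
	\item[(ii)] $n \geq 3$ and $m > \binom{n+1}{2}$.
\end{enumerate}
For even $n$ the conclusion can fail when $m = \binom{n}{2}$.
\end{cor}

We do not determine $\bm(n,n,m)$ for all $m < 16n$, and for $n \leq 32$ our bound in Problem~\ref{prob:scrambled} exceeds $\binom{n}{2}+1$ by $n$. In Section~\ref{sec:conclusion} we state what we expect in these cases.

\subsection{Homes}

Haxell, Narins and Szab\'o~\cite{HNS} characterized the $3$-partite $3$-graphs whose vertex cover number is twice their matching number. These \emph{home-base hypergraphs} are assembled from two kinds of intersecting pieces. One is the \emph{truncated Fano plane}, with edges $abc$, $ab'c'$, $a'bc'$ and $a'b'c$. The other is the family of edges attached to a single triple, in the following sense.

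\begin{defn}
Let $R$ be a set with one vertex in each class. We call $R$ a \emph{home} of an edge $e$ if $\abs{e \cap R} \geq 2$.
\end{defn}

Edges with a common home intersect. So if $k$ triples provide a home for every edge of $\cH$, then $\nu(\cH) \leq k$.

Let us compare the two pieces under the load conditions of Theorem~\ref{thm:main}. A truncated Fano plane is covered by its two $V_3$-vertices, so it carries weight at most $2\theta$. A home $\{a,b,c\}$ can carry $1 + \theta/2$: put weight $\theta/2$ on each of $ab'c$ and $a'bc$, and spread weight $1 - \theta/2$ over many edges $abc'$. This shows that Theorem~\ref{thm:main} is sharp, and suggests that for small $\theta$ only homes matter.

To get a balanced example, one lets different homes share their outer vertices. The next proposition is essentially the construction of~\cite{ABBSZ}, written without divisibility conditions.

\begin{prop} \label{prop:upper}
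If $m \geq n$, then $\bm(n,n,m) \leq \left\lceil \frac{2mn}{2m+n} \right\rceil$.
\end{prop}

\begin{proof}
Let $\theta = n/m$, $k = \lceil n/(1+\theta/2) \rceil$ and $s = (n-k)/k$, so that $0 \leq 2s \leq \theta$. Take $V_1 = \{a_1, \dots, a_k\} \cup W_1$ and $V_2 = \{b_1, \dots, b_k\} \cup W_2$ with $\abs{W_1} = \abs{W_2} = n-k$, and $V_3 = \{c_1, \dots, c_m\}$. For each $i \leq k$ we use the following edges:
\begin{itemize}
	\item $wb_ic_i$ for $w \in W_1$ and $a_iwc_i$ for $w \in W_2$, each of weight $1/k$,
	\item $a_ib_ic_i$, of weight $\theta - 2s$,
	\item $a_ib_ic_j$ for $j > k$, each of weight $\theta/k$.
\end{itemize}
The vertices of $V_3$ have load $\theta$ and those of $W_1 \cup W_2$ have load $1$. The load of $a_i$ and of $b_i$ is $s + (\theta - 2s) + (m-k)\theta/k = n/k - s = 1$. Every edge has one of the $k$ triples $\{a_i,b_i,c_i\}$ as a home, so the matching number is at most $k$.
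\end{proof}

The corollaries now follow quickly from the two theorems.

\begin{proof}[Proof of Corollary~\ref{cor:bm}]
Scale a balanced weighting so that $\abs{x} = n$. The loads on the three classes are then $1$, $1$ and $n/m$. Theorem~\ref{thm:main} gives the lower bound and Proposition~\ref{prop:upper} the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scrambled}]
Let $V_1$ and $V_2$ be the sides of the graph, and let $V_3$ be the set of classes of the scrambling. Extend each of the $mn$ edges by its class, and give it weight $1/m$. Then $\abs{x} = n$ and the load conditions hold with $\theta = n/m$. In case (i) we have $\theta < 2/(n-1) \leq 1/16$, so $\theta/2 < 1/(n-1)$. In case (ii) we have $\theta < 2/(n+1) \leq 1/2$, so $\theta/(2(1-\theta)) < 1/(n-1)$. Theorem~\ref{thm:main} or Theorem~\ref{thm:general}, respectively, yields $\nu > n-1$.

Now let $n$ be even and $m = \binom{n}{2}$. For $1 \leq i \leq n-1$ take $n/2$ copies of $a_ib$, $n/2$ copies of $ab_i$, and $m - n/2$ copies of $a_ib_i$. This bipartite multigraph is $m$-regular with $n$ vertices on each side, so it is a union of $m$ matchings of size $n$. Let the copies of $a_ib$ and $ab_i$ form the class $c_i$, and divide the other edges arbitrarily into classes of size $n$. The $n-1$ triples $\{a_i,b_i,c_i\}$ provide a home for every edge.
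\end{proof}

\subsection{Proof Outline}

We pass to a link graph, split off a home by induction whenever we can, and otherwise reroute a maximum matching to make room for more edges. In~\cite{HNS}, and in the later work of Haxell and Narins~\cite{HN} on regular hypergraphs, the homes are located by topological connectedness. That tool leads to the constant $1 + \theta$ here, so we locate them by linear programming instead. Counting the tight constraints at a vertex of a polytope is an idea of F\"uredi~\cite{furedi}; see also Chan and Lau~\cite{CL}. Discarding constraints that have become unnecessary is the method of iterative relaxation~\cite{LRS}.

In Section~\ref{sec:link} we introduce the coloured link graph and recall two facts about bipartite matchings.

In Section~\ref{sec:critical} we study a smallest counterexample. The edges whose colour appears only once form a forest, and the number of other edges is controlled by the number of its components. This already proves Theorem~\ref{thm:general}.

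In Section~\ref{sec:searching} we enlarge the forest along short rainbow augmenting paths. When no such path is left, much weight must lie on edges going to unmatched vertices.

In Section~\ref{sec:endgame} we show that this forces many single-edge components to behave like homes. None of them could be split off, so each has an additional edge attached, and there are too few edges for this. Section~\ref{sec:proof} combines the estimates.

Section~\ref{sec:conclusion} contains an extension to matroids and a conjecture for arbitrary loads.

\section{Theorems about the Link Graph} \label{sec:link}

The \emph{link graph} $G$ of $\cH$ is the bipartite multigraph on $V_1 \cup V_2$ that has an edge $ab$ of \emph{colour} $c$ for each edge $abc$ of $\cH$. We identify the edges of $G$ with those of $\cH$. A subgraph of $G$ is \emph{rainbow} if its edges have distinct colours. Every rainbow subgraph $J$ satisfies $\nu(J) \leq \nu(\cH)$.

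The first fact we need is a consequence of K\"onig's Theorem.

\begin{thm} \label{thm:konig}
If a weighting of a bipartite multigraph $J$ has all loads at most $1$, then its total weight is at most $\nu(J)$.
\end{thm}

The second is part of the Dulmage--Mendelsohn decomposition, which is the bipartite case of the Gallai--Edmonds Structure Theorem; see~\cite[Section~3.2]{LP}. Let $Z(J)$ be the set of vertices missed by at least one maximum matching of $J$.

\begin{thm} \label{thm:dm}
Let $J$ be a bipartite multigraph with sides $V_1$ and $V_2$, and let $Z = Z(J)$.
\begin{enumerate}
	\item[(i)] For any $z_1 \in Z \cap V_1$ and $z_2 \in Z \cap V_2$, some maximum matching misses both $z_1$ and $z_2$. In particular, $Z$ is independent.
	\item[(ii)] Let $y_J$ be $0$ on $Z$, $1$ on the neighbours of $Z$, and $1/2$ on all other vertices. Then $\sum_v y_J(v) = \nu(J)$, and $y_J(a) + y_J(b) \geq 1$ for every edge $ab$ of $J$.
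\end{enumerate}
\end{thm}

Suppose that $J$ is a spanning subgraph of $G$ and that $x$ has loads at most $1$ on $V_1 \cup V_2$. Then part (ii) gives
\begin{equation} \label{eq:cover}
	\sum_{e = ab \in E(G)} x(e)\bigl(y_J(a) + y_J(b)\bigr) = \sum_{v \in V_1 \cup V_2} y_J(v)\,x(v) \leq \nu(J).
\end{equation}

\section{Properties of Critical Hypergraphs} \label{sec:critical}

For the induction we weaken the hypothesis of our theorems.

\begin{defn}
A colour is \emph{private} if it appears on exactly one edge and \emph{shared} if it appears on at least two. An edge is private or shared according to its colour. Given $\theta > 0$, a weighting $x$ is \emph{admissible} if $x(v) \leq 1$ for all $v \in V_1 \cup V_2$ and $x(c) \leq \theta$ for all shared colours $c$.
\end{defn}

Thus a private edge may be much heavier than $\theta$. Deleting edges creates no new shared colours, so the restriction of an admissible weighting to a subhypergraph is admissible. The admissible weightings of $\cH$ form a polytope.

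\begin{defn}
Let $\lambda > 0$. A pair $(\cH, x)$ is \emph{$\lambda$-critical} if
\begin{enumerate}
	\item[(1)] $x$ is admissible and $\abs{x} > (1+\lambda)\nu(\cH)$,
	\item[(2)] no hypergraph with fewer edges has a weighting satisfying (1),
	\item[(3)] $x$ is a vertex of the polytope of admissible weightings of $\cH$.
\end{enumerate}
\end{defn}

A linear function attains its maximum over a polytope at a vertex. So if any pair satisfies (1), then a $\lambda$-critical pair exists.

\begin{assm}
From now on $(\cH, x)$ is $\lambda$-critical and $\nu = \nu(\cH)$. We write $P$ for the spanning subgraph of $G$ formed by the private edges, $S$ for the set of shared edges, and $t$ for the number of shared colours. For $v \in V_1 \cup V_2$, the \emph{shared load} $s(v)$ is the weight of the shared edges at $v$.
\end{assm}

Every edge has positive weight, since an edge of weight $0$ could be deleted, contrary to (2).

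\subsection{Splitting Off a Home}

Our first lemma says that a private edge with little weight attached to one of its ends cannot occur, since it could be removed.

\begin{lem} \label{lem:leaf}
If $a$ has degree $1$ in $P$, then $s(a) > \lambda$.
\end{lem}

\begin{proof}
Let $ab$ be the private edge at $a$, and obtain $\cH'$ by deleting all edges that contain $a$ or $b$. The deleted weight is at most $x(b) + s(a) \leq 1 + s(a)$. No edge of $\cH'$ has the colour of $ab$, so $ab$ can be added to any matching of $\cH'$, and $\nu(\cH') \leq \nu - 1$. By (2) and then (1),
\[
	\abs{x} - 1 - s(a) \leq (1+\lambda)(\nu - 1) < \abs{x} - 1 - \lambda. \qedhere
\]
\end{proof}

\subsection{The Private Forest}

Call a vertex of $V_1 \cup V_2$ \emph{full} if its load is $1$. Call a component of $P$ \emph{full} if all its vertices are, and let $f$ be the number of full components. Isolated vertices of $P$ count as components.

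\begin{lem} \label{lem:forest}
The graph $P$ is a forest, and $\abs{S} - t \leq f$. Consequently,
\[
	\abs{S} \leq 2f \qquad \text{and} \qquad x(S) \leq \theta f.
\]
\end{lem}

\begin{proof}
A cycle in $P$, possibly formed by two parallel edges, has even length. Alternately adding and subtracting a small amount along it changes no load on $V_1 \cup V_2$ and no load of a shared colour. This can be done in both directions, contradicting (3). Hence $P$ is a forest.

As $x$ is a vertex of the polytope and has no zero coordinate, the number of edges is at most the number of tight load constraints. So $\abs{E(P)} + \abs{S}$ is at most $t$ plus the number of full vertices. A component of $P$ with $j$ edges has $j+1$ vertices, and at most $j$ of them are full unless the component is full. There are therefore at most $\abs{E(P)} + f$ full vertices, which gives $\abs{S} - t \leq f$.

Finally, $\abs{S} \geq 2t$. It follows that $t \leq f$, that $\abs{S} \leq 2f$, and that $x(S) \leq \theta t \leq \theta f$.
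\end{proof}

We will use the last bound in the form
\begin{equation} \label{eq:load}
	\sum_{v \in V_1 \cup V_2} s(v) = 2x(S) \leq 2\theta f.
\end{equation}

\subsection{The Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that the theorem fails, and take a $\lambda$-critical pair with $\lambda = \theta/(2(1-\theta))$. Delete all but a heaviest edge of each shared colour. A colour with $j \geq 2$ edges loses weight at most $\theta(j-1)/j \leq \theta(j-1)/2$, so the total loss is at most $\theta(\abs{S} - t)/2 \leq \theta f/2$. The remaining graph is rainbow, and Theorem~\ref{thm:konig} gives
\[
	\abs{x} \leq \nu + \theta f/2.
\]

Let $P$ have $k$ components that contain an edge, and $u$ full isolated vertices. Then $k \leq \nu$ and $f \leq k + u$. Each of the $k$ components has two leaves, and each of the $u$ vertices has shared load $1$. By Lemma~\ref{lem:leaf} and~\eqref{eq:load} we have $2\lambda k + u \leq 2\theta f$. Hence
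\[
	(1 - 2\theta)f \leq (1 - 2\lambda)k = \frac{1-2\theta}{1-\theta}\,k.
\]
So $f \leq \nu/(1-\theta)$ and $\abs{x} \leq (1+\lambda)\nu$, a contradiction.
\end{proof}

\section{Searching for Larger Matchings} \label{sec:searching}

The proof just given would yield the constant $1 + \theta/2$ if we had $f \leq \nu$. Full isolated vertices can spoil this inequality. We make up for them by showing that the rest of the estimate has room to spare.

\begin{assm}
In Sections~\ref{sec:searching}--\ref{sec:proof} we have $\theta \leq 1/16$ and $\lambda = \theta/2$. A component of $P$ consisting of a single edge is called a \emph{base}. Let $q$ be the number of bases, $h$ the number of components of $P$ with matching number at least $2$, and $p = \nu(P)$. Put
\[
	d = \frac{\theta q + h}{1 - 2\theta}.
\]
\end{assm}

Note that $p \geq q + 2h$. By Lemma~\ref{lem:leaf}, both ends of a base have shared load greater than $\theta/2$.

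\begin{lem} \label{lem:f}
We have $f \leq q + d$.
\end{lem}

\begin{proof}
A component of $P$ that is neither a base nor counted by $h$ is a star with $j \neq 1$ edges. Let $u$ be the number of such stars that are full, so that $f \leq q + h + u$. Each of them has total shared load at least $1$. For $j = 0$ this is clear. For $j \geq 2$ the leaves have total load $j$, of which at most $1$ comes from private edges, because these all contain the centre.

Now~\eqref{eq:load} gives $\theta q + u \leq 2\theta f$. Thus $(1-2\theta)f \leq (1-\theta)q + h$, which is the claim.
\end{proof}

\subsection{Augmenting Moves}

We grow a rainbow spanning subgraph $J$ of $G$, starting from $J = P$. At any stage, an edge is \emph{fresh} if its colour does not appear in $J$, and a base is \emph{intact} if it is still a component of $J$. The ends of an intact base are covered by every maximum matching of $J$, so they lie outside $Z(J)$. We perform the following moves, in any order, for as long as possible.
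\begin{enumerate}
	\item[(A)] Add a fresh edge with both ends in $Z(J)$.
	\item[(B)] For an intact base $ab$, add two fresh edges $az$ and $bz'$ of different colours, where $z, z' \in Z(J)$.
\end{enumerate}

Both moves keep $J$ rainbow, and both increase $\nu(J)$ by Theorem~\ref{thm:dm}(i). For (B), note that $z$ and $z'$ lie on different sides. A maximum matching missing both of them contains $ab$, and we can replace $ab$ by $az$ and $bz'$. Each move uses at most two shared colours and destroys at most one intact base.

From now on $J$ denotes the final graph, $Z = Z(J)$, and $g$ is the number of moves made. Then
\begin{equation} \label{eq:nuJ}
	p + g \leq \nu(J) \leq \nu,
\end{equation}
and at least $q - g$ bases are intact. In a counterexample there can only be very few moves.

\begin{lem} \label{lem:g}
We have $g \leq \theta d$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:cover} to $P$. The function $y_P$ equals $1/2$ on both ends of each base, so the shared edges contribute at least $\theta q/2$ to the left-hand side. The private edges contribute at least their weight. By Lemmas~\ref{lem:forest} and~\ref{lem:f},
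\[
	\abs{x} \leq p - \frac{\theta q}{2} + x(S) \leq p + \frac{\theta q}{2} + \theta d.
\]
On the other hand, \eqref{eq:nuJ} and $p \geq q$ give
\[
	\abs{x} > \left(1 + \frac{\theta}{2}\right)(p+g) \geq p + \frac{\theta q}{2} + g. \qedhere
\]
\end{proof}

\subsection{Loose Edges}

Call a fresh edge \emph{loose} if it has an end in $Z$, and let $L \subseteq S$ be the set of loose edges. Since move (A) is not available, each loose edge has exactly one end in $Z$.

\begin{lem} \label{lem:lower}
We have $x(L)/\theta > p - 3g$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:cover} to $J$. The coefficient $y_J(a) + y_J(b)$ is at least $1$ for the edges of $J$ and for the fresh edges that are not loose. It is at least $1/2$ for the loose edges. Every other edge has one of the at most $2g$ shared colours used in the moves, so these edges have total weight at most $2g\theta$. Therefore
\[
	\left(1 + \frac{\theta}{2}\right)\nu(J) < \abs{x} \leq \nu(J) + \frac{x(L)}{2} + 2g\theta.
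\]
This gives $\nu(J) < x(L)/\theta + 4g$, and the lemma follows from~\eqref{eq:nuJ}.
\end{proof}

\section{The End Game} \label{sec:endgame}

We now bound $x(L)$ from above. An intact base has \emph{type} $i \in \{0,1,2\}$ if exactly $i$ of its ends lie on loose edges. Let $q_i$ be the number of intact bases of type $i$, and let $q' = q_0 + q_1 + q_2 \geq q - g$.

The homes of Section~\ref{sec:intro} reappear as the bases of type $2$.

\begin{lem} \label{lem:home}
Let $ab$ be an intact base of type $2$. Then all loose edges at $a$ or $b$ have the same colour $c$, so that $\{a,b,c\}$ is a home for them and for $ab$. Moreover, $a$ or $b$ lies on an edge of $S \setminus L$.
\end{lem}

\begin{proof}
Move (B) is not available, so every loose edge at $a$ has the same colour as every loose edge at $b$. There is a loose edge at each end, which proves the first statement. These edges have total weight at most $\theta$, and each contains only one of $a$ and $b$. But $s(a) + s(b) > \theta$, so some other shared edge contains $a$ or $b$.
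\end{proof}

Bases of types $0$ and $1$ use up weight outside $L$, while bases of type $2$ use up many edges. Both are limited by Lemma~\ref{lem:forest}.

\begin{lem} \label{lem:upper}
We have $x(L)/\theta \leq \frac{3}{2} f - \frac{5}{8}(q - g)$.
\end{lem}

\begin{proof}
We first count weight. Among the ends of intact bases, $2q_0 + q_1$ lie on no loose edge. Each of them receives load greater than $\theta/2$ from $S \setminus L$. An edge has two ends, so $x(S \setminus L) \geq \theta(2q_0 + q_1)/4$. Since $x(S) \leq \theta f$, we get
\begin{equation} \label{eq:weight}
	\frac{x(L)}{\theta} \leq f - \frac{2q_0 + q_1}{4}.
\end{equation}

Next we count edges. A loose edge has only one end outside $Z$, so $\abs{L} \geq q_1 + 2q_2$. By the previous paragraph and Lemma~\ref{lem:home}, at least $2q_0 + q_1 + q_2$ vertices lie on edges of $S \setminus L$. Hence
\[
	2f \geq \abs{S} \geq (q_1 + 2q_2) + \frac{2q_0 + q_1 + q_2}{2}
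	= \frac{5}{2}q' - \frac{3}{2}q_0 - q_1.
\]
In particular $2q_0 + q_1 \geq \frac{5}{2}q' - 2f$. Substituting this into~\eqref{eq:weight} and using $q' \geq q - g$ proves the lemma.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A weighting as in the theorem is admissible. So if the theorem fails, there is a $(\theta/2)$-critical pair, to which the last two sections apply. Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:f} give
\[
	q + 2h \leq p < \frac{3}{2}(q + d) - \frac{5}{8}(q - g) + 3g
	= \frac{7}{8}q + \frac{3}{2}d + \frac{29}{8}g.
\]
By Lemma~\ref{lem:g} we have $g \leq d/16$, and so
\[
	\frac{q}{8} + 2h < \frac{221}{128}\,d.
\]
Since $\theta \leq 1/16$, the definition of $d$ gives
\[
	d \leq \frac{8}{7}\left(\frac{q}{16} + h\right) = \frac{4}{7}\left(\frac{q}{8} + 2h\right).
\]
Together these say that the nonnegative number $q/8 + 2h$ is smaller than $221/224$ times itself, a contradiction.
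\end{proof}

\section{Concluding Remarks and Open Questions} \label{sec:conclusion}

\subsection{Finding the Matching}

In contrast to the topological argument, our proofs give polynomial-time algorithms. Compute a vertex $x$ of the admissible polytope that maximizes $\abs{x}$. If an edge has weight $0$, delete it and start again. If a leaf of $P$ violates Lemma~\ref{lem:leaf}, put its private edge into the matching, delete the edges meeting it, and start again.

Minimality was used only to exclude these two situations. When neither occurs, the proofs show that a maximum matching of one explicit rainbow graph is large enough. For Theorem~\ref{thm:general} this is the graph of heaviest edges, and for Theorem~\ref{thm:main} it is $J$.

\subsection{Two Matroids}

The factor $2$ can also be gained, to first order in $\theta$, when the two sides of the link graph are replaced by arbitrary matroids.

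\begin{prop}
Let $x$ lie in the independence polytopes of two matroids on a coloured ground set, and suppose that each colour has weight at most $\theta < 2/3$. Then there is a rainbow common independent set of size at least $\bigl(1 - \frac{\theta}{2(1-\theta)}\bigr)\abs{x}$.
\end{prop}

\begin{proof}
Impose the colour constraints only on shared colours, replace $x$ by a vertex maximizing $\abs{x}$, and delete the elements of weight $0$. Repeat until $x$ is a vertex with positive coordinates. This does not decrease $\abs{x}$. Define $S$ and $t$ as before, and let $r = \abs{S} - t \geq t$.

By the standard uncrossing argument (see~\cite{LRS}), the tight rank constraints of each matroid are spanned by those of a chain of nonempty sets. The weights of these sets are distinct positive integers, so the chain has at most $\abs{x}$ members. Thus there are at most $2\abs{x} + t$ elements. At least $\abs{x} - \theta t$ of them are private, since no element has weight above $1$. It follows that $r \leq \abs{x} + \theta t \leq \abs{x} + \theta r$, so $r \leq \abs{x}/(1-\theta)$.

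Keeping only a heaviest element of each colour loses weight at most $\theta r/2$. By Edmonds' theorem~\cite{edmonds} that the intersection of two matroid polytopes is integral, the remaining elements contain a common independent set of size at least $\abs{x} - \theta r/2$.
\end{proof}

\subsection{Arbitrary Loads}

Some restriction on $\theta$ is needed in Theorem~\ref{thm:main}. For $2/3 < \theta \leq 1$, a truncated Fano plane with all weights $\theta/2$ has $\abs{x} = 2\theta > 1 + \theta/2$. We believe that this is the only reason, and more generally that stars and the two pieces from~\cite{HNS} are the only obstructions.

\begin{conj} \label{conj:loads}
Let $\ell_1 \geq \ell_2 \geq \ell_3 > 0$, and let $x$ be a weighting of a $3$-partite $3$-graph $\cH$ with loads at most $\ell_i$ on $V_i$. Then
\[
	\abs{x} \leq \max\left\{\ell_1,\ \frac{\ell_1 + \ell_2 + \ell_3}{2},\ 2\ell_3\right\} \nu(\cH).
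\]
\end{conj}

F\"uredi's theorem is the case of equal loads, and the case $\ell_2 = \ell_3$ follows from the topological Hall theorem. Theorem~\ref{thm:main} is the case $\ell_1 = \ell_2 \geq 16\ell_3$. Conjecture~\ref{conj:loads} would extend Corollary~\ref{cor:bm} to all $m \geq 3n/2$ and Corollary~\ref{cor:scrambled}(i) to all $n \geq 4$.

We have not tried to optimize the constant $16$, and longer augmenting paths should reduce it. For $\theta \geq 1/2$, however, a critical pair need not obviously have any private edges, and a new idea seems to be required.

\begin{thebibliography}{99}

\bibitem{AB} R.~Aharoni and E.~Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{ABBSZ} R.~Aharoni, E.~Berger, J.~Briggs, E.~Segal-Halevi and S.~Zerbib, Fractionally balanced hypergraphs and rainbow KKM theorems, \emph{Combinatorica} 42 (2022); arXiv:2011.01053.

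\bibitem{choice} R.~Aharoni and J.~Briggs, Choice functions, \emph{Israel J. Math.} 256 (2023).

\bibitem{AH} R.~Aharoni and P.~Haxell, Hall's theorem for hypergraphs, \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{CL} Y.~H.~Chan and L.~C.~Lau, On linear and semidefinite programming relaxations for hypergraph matching, \emph{Math. Program.} 135 (2012), 123--148.

\bibitem{drisko} A.~A.~Drisko, Transversals in row-Latin rectangles, \emph{J. Combin. Theory Ser. A} 84 (1998), 181--195.

\bibitem{edmonds} J.~Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{furedi} Z.~F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

\bibitem{HN} P.~Haxell and L.~Narins, A stability theorem for matchings in tripartite $3$-graphs, arXiv:1701.06451.

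\bibitem{HNS} P.~Haxell, L.~Narins and T.~Szab\'o, Extremal hypergraphs for Ryser's Conjecture: Home-base hypergraphs, arXiv:1401.0171.

\bibitem{LRS} L.~C.~Lau, R.~Ravi and M.~Singh, \emph{Iterative Methods in Combinatorial Optimization}, Cambridge University Press, 2011.

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{meshulam} R.~Meshulam, The clique complex and hypergraph matching, \emph{Combinatorica} 21 (2001), 89--94.

\end{thebibliography}

\end{document}
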